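# A short proof of the van Benthem–Rosen theorem for inquisitive epistemic logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciardelli and Otto proved that inquisitive epistemic logic is the bisimulation-invariant fragment of two-sorted first-order logic, over finite and over arbitrary models. We give a short, self-contained proof of their full theorem. We place two given points in one product model, where swapping coordinates exchanges them and is an automorphism except far away from both. The proof also gives an explicit bound on modal depth, which is optimal up to a constant factor when there are at least two agents.

## 1. Introduction

Inquisitive epistemic logic [4] is the inquisitive modal logic InqML interpreted over multi-agent S5-like models. We prove the following result. The definitions are in Section 2.

**Theorem.** *Let $\mathcal C$ be one of these four classes of relational inquisitive epistemic models: all models, the finite ones, the locally full ones, or the finite locally full ones. A property of worlds, or an inquisitive property of states, is definable in InqML over $\mathcal C$ if and only if it is first-order definable over $\mathcal C$ and bisimulation invariant over $\mathcal C$.*

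*Moreover, if the first-order definition has quantifier rank $q$, then modal depth $2^q-1$ suffices.*

The first paragraph is the main theorem of Ciardelli and Otto [3, Theorem 1.2, stated precisely in §3.1].

**Previous work.** For basic modal logic the characterisation is due to van Benthem [1] and, over finite models, to Rosen [10]. Otto [7] gave an elementary proof with the bound $2^q-1$. Dawar and Otto [5] treated multi-agent S5 Kripke models, using the locally acyclic covers of [8]. Ciardelli and Otto [2] treated InqML without the epistemic frame conditions, using partial tree unravellings.

The simplest earlier proof of the epistemic case that I know is the one in [3]. The recent survey [9, §3.4.3] also describes this route through covers. It uses:

1. a first-order interpretation of each model in an "exploded view";
2. Gaifman's theorem;
3. finite covers without short cycles, obtained from Cayley groups;
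4. a normalisation that makes each equivalence class "rich" and "regular";
5. a monadic second-order game on the normalised classes;
6. a first-order game on tree-like hypergraphs that combines these local strategies.

**What is new.** The proof below uses none of these six steps and no unravelling. They are replaced by one construction, the *levelled product* of Section 4. Its worlds are the triples $(u,v,k)$ such that $u$ and $v$ have the same type of depth $k$. Projection to $u$ is a bisimulation. The swap $(u,v,k)\mapsto(v,u,k)$ preserves everything except the valuation at level $k=0$, so a first-order formula evaluated at a high level cannot detect it.

The swap is a bijection on worlds, and therefore also acts on sets of worlds. This is why quantification over states, the source of the second-order difficulties in [3], needs no separate analysis. One argument covers worlds and states and all four classes. The depth bound, which is not stated in [3], comes with it.

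**Borrowed ideas.** The strategy of upgrading bounded bisimilarity to first-order equivalence is that of [7, 8, 3]. Lemma 1 is a form of the Ehrenfeucht–Fraïssé theorem and standard translation of [2]. The halving of distances in Lemma 4 is the usual locality argument, as in [7]. Models built from bisimilar pairs, and layered bisimulations, are familiar from interpolation proofs; see Marx [6] and Visser [11]. No cited theorem is used in the proof.

## 2. Definitions

As in [3], fix finite sets $\mathcal A$ of agents and $\mathcal P$ of atoms.

**Models.** A *model* $M=(W,(\Sigma_a)_{a\in\mathcal A},V)$ has a non-empty set $W$ of worlds and a valuation $V\colon\mathcal P\to\wp(W)$. Subsets of $W$ are called *states*. For each agent $a$ and world $w$, $\Sigma_a(w)$ is a family of states satisfying:

- **(M1)** $\Sigma_a(w)$ is closed under subsets;
- **(M2)** $\{w\}\in\Sigma_a(w)$ (factivity);
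- **(M3)** if $v\in s\in\Sigma_a(w)$, then $\Sigma_a(v)=\Sigma_a(w)$ (introspection).

We write $[w]_a=\bigcup\Sigma_a(w)$ for the *$a$-class* of $w$.

**InqML.** The formulas, and their support at a state $s$, are given below. Here $\sqcup$ denotes inquisitive disjunction.

- $s\models p$ iff $s\subseteq V(p)$, and $s\models\bot$ iff $s=\emptyset$.
- $s\models\psi\wedge\chi$ iff $s\models\psi$ and $s\models\chi$.
- $s\models\psi\sqcup\chi$ iff $s\models\psi$ or $s\models\chi$.
- $s\models\psi\to\chi$ iff every $t\subseteq s$ that supports $\psi$ supports $\chi$.
- $s\models\Box_a\psi$ iff $[w]_a\models\psi$ for all $w\in s$.
- $s\models\boxplus_a\psi$ iff $t\models\psi$ for all $w\in s$ and $t\in\Sigma_a(w)$.

A formula is *true* at $w$ if $\{w\}$ supports it. By induction on formulas, $\emptyset$ supports every formula and support passes to subsets. Hence $s$ supports $\neg\psi:=\psi\to\bot$ iff $\psi$ is true at no world of $s$. In particular, $\neg$ and $\wedge$ behave classically at worlds.

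**Bisimulation.** Let $Z$ be a relation between the worlds of $M$ and those of $M'$. Two states are *$Z$-matched* if every world in either one is $Z$-related to a world in the other. The relation $Z$ is a *bisimulation* if, whenever $wZw'$:

- $w$ and $w'$ satisfy the same atoms;
- for every $a$, each state in $\Sigma_a(w)$ is $Z$-matched with one in $\Sigma'_a(w')$, and conversely.

Worlds are *bisimilar* if some bisimulation relates them. States are bisimilar if some bisimulation matches them. This is the back-and-forth form of the game definition in [3].

**Relational models.** A *relational model* $\mathfrak M=(M,S)$ is a model together with a family $S\subseteq\wp(W)$ that is non-empty, is closed under subsets, and includes every $\Sigma_a(w)$. As a first-order structure it has:

- the two sorts $W$ and $S$;
- the membership relation $\in$;
- the relations $E_a=\{(w,s):s\in\Sigma_a(w)\}$;
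- the unary predicates $V(p)$.

An *element* of $\mathfrak M$ is a member of either sort. The model $\mathfrak M$ is *locally full* if every $[w]_a$ belongs to $S$. Support and bisimilarity refer only to $M$.

A *property* of worlds, or of states, over $\mathcal C$ is a class of pairs $(\mathfrak M,e)$ with $\mathfrak M\in\mathcal C$ and $e$ an element of that sort. A property of states is *inquisitive* if it contains every $(\mathfrak M,\emptyset)$ and passes from a state to its subsets.

## 3. Types

This section contains the routine part of the proof. Define the *$k$-type* of a world by

$$
\tau_0(w)=*,\qquad
\tau_{k+1}(w)=\Bigl(\{p:w\in V(p)\},\ \bigl(\tau_k(\Sigma_a(w))\bigr)_{a\in\mathcal A}\Bigr).
$$

Here $\tau_k(s)=\{\tau_k(w):w\in s\}$ for a state $s$, and $\tau_k(\Pi)=\{\tau_k(s):s\in\Pi\}$ for a family $\Pi$ of states.

By induction on $k$, the set $T_k$ of all $k$-types of worlds in all models is finite, and bisimilar worlds or states have equal $k$-types. We also record two immediate facts:

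$$
\tau_0(\Sigma_a(w))=\{\emptyset,\{*\}\}\quad\text{for all }a,w; \tag{1}
$$

$$
\text{every subset of }\tau_k(s)\text{ equals }\tau_k(t)\text{ for some }t\subseteq s. \tag{2}
$$

**Lemma 1.** *Let $k\ge1$. The following hold uniformly over all models.*

*(a) For $\theta\in T_k$ and $X\subseteq T_k$, the conditions $\tau_k(w)=\theta$ and $\tau_k(s)=X$ are first-order definable in relational models.*

*(b) If $\psi$ has modal depth less than $k$, then whether $s\models\psi$ depends only on $\tau_k(s)$.*

*(c) For every non-empty family $\mathcal X\subseteq\wp(T_k)$ closed under subsets, there is a formula $\delta_{\mathcal X}$ of modal depth less than $k$ such that $s\models\delta_{\mathcal X}$ iff $\tau_k(s)\in\mathcal X$.*

*Proof.* (a) Use induction, starting from the trivial condition $\tau_0(w)=*$. To specify $\tau_k(s)$, say for each $\theta\in T_k$ whether $\exists w\,(w\in s\wedge\tau_k(w)=\theta)$. To specify $\tau_{k+1}(w)$, say which atoms hold at $w$, and say for each $a$ and each $X\subseteq T_k$ whether $\exists s\,(E_aws\wedge\tau_k(s)=X)$.

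(b) Use induction on $\psi$, for all $k$ at once. Atoms, $\bot$, $\wedge$ and $\sqcup$ are immediate, and $\to$ follows from (2). For the modalities, $\tau_k(w)$ determines $\tau_{k-1}(\Sigma_a(w))$, and hence also its union $\tau_{k-1}([w]_a)$.

(c) Use induction on $k$. We first find a finite set $\Phi$ of formulas of depth less than $k$ whose truth values at $w$ determine $\tau_k(w)$. For $k=1$, take $\Phi=\mathcal P$, by (1). For $k>1$, add the formulas $\boxplus_a\delta_{\mathcal Y}$ for all $a$ and all non-empty $\mathcal Y\subseteq\wp(T_{k-1})$ closed under subsets. These suffice because, by (M1) and (2), $\tau_{k-1}(\Sigma_a(w))$ is the least such $\mathcal Y$ for which $\boxplus_a\delta_{\mathcal Y}$ is true at $w$.

Conversely, $\tau_k(w)$ determines these truth values, by (b). So for each $\theta\in T_k$, some conjunction $\chi_\theta$ of members of $\Phi$ and their negations is true exactly at the worlds of type $\theta$. Put

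$$
\delta_{\mathcal X}=\bigsqcup_{X\in\mathcal X}\ \bigwedge_{\theta\in T_k\setminus X}\neg\chi_\theta ,
$$

reading empty conjunctions as $\neg\bot$. The disjunct for $X$ is supported by $s$ iff $\tau_k(s)\subseteq X$. ∎

The substance of the Theorem is the following statement, proved in Sections 4–6.

**Proposition 2.** *Let $\varphi(x)$ be a first-order formula of quantifier rank $q$, with one free variable of either sort, that is bisimulation invariant over $\mathcal C$. Let $n=2^q$. Then, for $\mathfrak M\in\mathcal C$, whether $\mathfrak M\models\varphi(e)$ depends only on $\tau_n(e)$.*

*Proof of the Theorem from Proposition 2.* By Lemma 1(b), an InqML-definable property depends only on $k$-types for some $k$. It is therefore bisimulation invariant. It is first-order definable by a finite disjunction of the formulas in Lemma 1(a).

Conversely, let a property $K$ be defined over $\mathcal C$ by a formula $\varphi$ as in Proposition 2.

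- If $K$ is a property of worlds, let $\mathcal X$ be the power set of $\{\tau_n(w):(\mathfrak M,w)\in K\}$.
- If $K$ is an inquisitive property of states, let $\mathcal X=\{\tau_n(s):(\mathfrak M,s)\in K\}$. This family contains $\emptyset$ and is closed under subsets by (2).

In both cases Proposition 2 shows that $\delta_{\mathcal X}$ defines $K$ over $\mathcal C$. Its modal depth is less than $n=2^q$. ∎

## 4. The levelled product

Fix a model $M$ and an integer $n\ge1$. We define a model $M^*$ on the set

$$
W^*=\bigl\{(u,v,k)\in W\times W\times\{0,\dots,n\}\ :\ \tau_k(u)=\tau_k(v)\bigr\}.
$$

For $x=(u,v,k)$, define the two projections, the *level* and the *swap* by

$$
\pi x=u,\qquad \pi'x=v,\qquad \ell(x)=k,\qquad \sigma x=(v,u,k).
$$

The maps $\pi,\pi',\sigma$ act on sets by taking images. For each agent $a$, give $x$ the *$a$-label*

$$
\lambda_a(x)=\bigl(\Sigma_a(u),\Sigma_a(v),j\bigr),
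\qquad
j=\begin{cases}
k&\text{if }\tau_k(\Sigma_a(u))=\tau_k(\Sigma_a(v)),\\
k-1&\text{otherwise.}
\end{cases}
$$

If $k=0$, the first case applies by (1), so always $j\ge0$. In both cases

$$
\tau_j(\Sigma_a(u))=\tau_j(\Sigma_a(v)). \tag{3}
$$

Indeed, in the second case (3) is one component of the equation $\tau_k(u)=\tau_k(v)$.

Now put $V^*(p)=\pi^{-1}(V(p))$ and

$$
\Sigma^*_a(x)=\bigl\{t\subseteq W^*\ :\ \lambda_a(y)=\lambda_a(x)\text{ for all }y\in t,\quad \pi t\in\Sigma_a(u),\quad \pi't\in\Sigma_a(v)\bigr\}.
$$

Thus an $a$-class of $M^*$ consists of the worlds with a given $a$-label. A triple joins a class on its own level if $\Sigma_a(u)$ and $\Sigma_a(v)$ agree to that depth. Otherwise it joins a class one level down, where they do agree.

For states $s,s'$ of $M$ and $k\le n$ with $\tau_k(s)=\tau_k(s')$, put

$$
s\otimes_k s'=W^*\cap(s\times s'\times\{k\}).
$$

Every world of either state has a partner of the same $k$-type in the other, so

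$$
\pi(s\otimes_k s')=s,\qquad \pi'(s\otimes_k s')=s'. \tag{4}
$$

**Lemma 3.** *$M^*$ is a model, and the graph of $\pi$ is a bisimulation between $M^*$ and $M$.*

*Proof.* Conditions (M1) and (M2) are inherited from $M$. Condition (M3) holds because $\Sigma_a^*(x)$ depends only on $\lambda_a(x)$.

Let $x=(u,v,k)$ have label $\lambda_a(x)=(\Sigma_a(u),\Sigma_a(v),j)$. By definition, $x$ and $u$ satisfy the same atoms, and each $t\in\Sigma_a^*(x)$ is matched with $\pi t\in\Sigma_a(u)$.

Conversely, let $s\in\Sigma_a(u)$. By (3) there is $s'\in\Sigma_a(v)$ with $\tau_j(s)=\tau_j(s')$. Put $t=s\otimes_j s'$. For $y=(u',v',j)\in t$, condition (M3) gives $\Sigma_a(u')=\Sigma_a(u)$ and $\Sigma_a(v')=\Sigma_a(v)$. By (3), the first case in the definition of $\lambda_a(y)$ applies, so $\lambda_a(y)=\lambda_a(x)$. Together with (4), this gives $t\in\Sigma_a^*(x)$ and $\pi t=s$. ∎

## 5. The swap is invisible at high levels

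Let $S^*$ consist of those subsets of $W^*$ in which any two levels differ by at most $1$. Worlds whose $a$-label ends in $j$ have level $j$ or $j+1$, so $S^*$ contains every class $[x]_a$. Hence $\mathfrak M^*=(M^*,S^*)$ is a locally full relational model. It is finite if $M$ is finite.

Define the level of a non-empty state to be the least level of its members, and put $\ell(\emptyset)=n$. Then $\sigma$ is a level-preserving involution of both sorts of $\mathfrak M^*$. We use three observations.

- **(S1)** *The swap preserves $\in$ and every $E_a$.* Indeed, $\lambda_a(\sigma x)$ is $\lambda_a(x)$ with its first two entries exchanged, and the definition of $\Sigma_a^*$ is symmetric in the two coordinates.
- **(S2)** *If $\ell(x)\ge1$, then the worlds $x$ and $\sigma x$ satisfy the same atoms.* Indeed, $\tau_k$ records the atoms when $k\ge1$.
- **(S3)** *If $t\ne\emptyset$, and $x\in t$ or $E_axt$ holds, then $|\ell(x)-\ell(t)|\le1$.* Indeed, $t\cup\{x\}\in S^*$ in both cases.

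**Lemma 4.** *Let $\psi$ be a first-order formula of quantifier rank at most $q$, and let $h\ge0$ be an integer. Let $\mathbf c$ be a tuple of elements of level at least $h+2^q$, and $\mathbf d$ a tuple of elements of level less than $h$. Then*

$$
\mathfrak M^*\models\psi(\mathbf c,\mathbf d)\iff \mathfrak M^*\models\psi(\sigma\mathbf c,\mathbf d).
$$

*Proof.* Use induction on $\psi$, for all $q$ and $h$ at once.

Suppose $\psi$ is atomic. If all its arguments come from $\mathbf d$, there is nothing to prove. If all come from $\mathbf c$, use (S1), (S2) and the injectivity of $\sigma$. Otherwise it has one argument $c$ from $\mathbf c$ and one argument $d$ from $\mathbf d$, and

$$
\ell(\sigma c)=\ell(c)\ge\ell(d)+2 .
$$

An equality is then false on both sides. By (S3), so is an atom $x\in t$ or $E_axt$ with $t\neq\emptyset$. If $t=\emptyset$, the two sides also agree: $\sigma\emptyset=\emptyset$, and every world $x$ satisfies $x\notin\emptyset$ and $E_ax\emptyset$.

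Boolean connectives are immediate. So let $\psi=\exists z\,\chi$, where $\chi$ has rank at most $q-1$, and suppose that $\chi(\mathbf c,\mathbf d,b)$ holds. Put $h'=h+2^{q-1}$.

- If $\ell(b)\ge h'$, add $b$ to $\mathbf c$. The induction hypothesis for $q-1$ and $h$ gives $\chi(\sigma\mathbf c,\mathbf d,\sigma b)$.
- If $\ell(b)<h'$, add $b$ to $\mathbf d$. Since $h'+2^{q-1}=h+2^q$, the induction hypothesis for $q-1$ and $h'$ gives $\chi(\sigma\mathbf c,\mathbf d,b)$.

In either case $\psi(\sigma\mathbf c,\mathbf d)$ holds. The converse follows because $\sigma$ is a level-preserving involution. ∎

## 6. Proof of Proposition 2

Let $\mathfrak M_1,\mathfrak M_2\in\mathcal C$. Let $e_1,e_2$ be elements of these models, of the sort of $x$, with $\tau_n(e_1)=\tau_n(e_2)$, where $n=2^q$.

Let $M$ be the disjoint union of the two underlying models. The inclusions are bisimulations, so types are unchanged. Form $\mathfrak M^*$ from $M$ and $n$. It is locally full, and it is finite if $\mathfrak M_1$ and $\mathfrak M_2$ are. Thus $\mathfrak M^*\in\mathcal C$ for each of the four classes. Put

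$$
e=\begin{cases}
(e_1,e_2,n)&\text{if }e_1,e_2\text{ are worlds,}\\
e_1\otimes_n e_2&\text{if }e_1,e_2\text{ are states.}
\end{cases}
$$

This is an element of $\mathfrak M^*$ of level $n$. It satisfies $\pi e=e_1$ and $\pi\sigma e=e_2$, by (4) in the case of states. By Lemma 3, $e$ is bisimilar to $e_1$, and $\sigma e$ is bisimilar to $e_2$. Therefore

$$
\mathfrak M_1\models\varphi(e_1)
\iff \mathfrak M^*\models\varphi(e)
\iff \mathfrak M^*\models\varphi(\sigma e)
\iff \mathfrak M_2\models\varphi(e_2).
$$

The outer equivalences hold by bisimulation invariance over $\mathcal C$. The middle one is Lemma 4 with $h=0$, $\mathbf c=(e)$ and $\mathbf d$ empty. This proves Proposition 2, and with it the Theorem. ∎

## 7. Two remarks

**The depth bound is optimal up to a factor of 4.** The usual reachability example shows this, given two agents $a,b$ and an atom $p$. Put

$$
\rho_0(x,y)=\exists t\,\bigl((E_axt\vee E_bxt)\wedge y\in t\bigr),\qquad
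\rho_{i+1}(x,y)=\exists z\,\bigl(\rho_i(x,z)\wedge\rho_i(z,y)\bigr).
$$

The formula $\varphi(x)=\exists y\,(\rho_m(x,y)\wedge y\in V(p))$ has rank $q=m+2$. It says that a $p$-world is reachable in at most $N=2^m$ steps, so it is bisimulation invariant.

Take worlds $w_0,\dots,w_N$. Let the pairs $\{w_i,w_{i+1}\}$ be alternately $a$-classes and $b$-classes, and let all other classes be singletons. Let $\Sigma_c(w)=\wp([w]_c)$ for every agent $c$, and let $S=\wp(W)$. Then $\varphi(w_0)$ distinguishes the valuation $V(p)=\{w_N\}$ from $V(p)=\emptyset$. By induction on $k$, the type $\tau_k(w_i)$ is the same under both valuations whenever $i+k\le N$. By Lemma 1(b), every InqML formula equivalent to $\varphi$ over $\mathcal C$ has modal depth at least $N=2^{q-2}$.

**Finite signatures lose no generality.** A formula $\varphi$ uses only a finite part of a signature, which we may take to contain an agent. A model for this part expands to the whole signature by making the other atoms false and putting $\Sigma_b(w)=\{\emptyset,\{w\}\}$ for the other agents. This expansion preserves bisimilarity and membership in each of the four classes. So if $\varphi$ is invariant in the whole signature, it is invariant in the finite part. Its InqML equivalent there is also equivalent to it in the whole signature, by passing to reducts.

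## References

1. J. van Benthem, *Modal Logic and Classical Logic*, Bibliopolis, 1983.
2. I. Ciardelli and M. Otto, Inquisitive bisimulation, *Journal of Symbolic Logic* 86 (2021), 77–109. arXiv:1803.03483.
3. I. Ciardelli and M. Otto, On the expressive power of inquisitive epistemic logic, *Journal of Symbolic Logic*, published online December 2024. arXiv:2312.14573.
4. I. Ciardelli and F. Roelofsen, Inquisitive dynamic epistemic logic, *Synthese* 192 (2015), 1643–1687.
5. A. Dawar and M. Otto, Modal characterisation theorems over special classes of frames, *Annals of Pure and Applied Logic* 161 (2009), 1–42.
6. M. Marx, Interpolation in modal logic, in *Algebraic Methodology and Software Technology*, Lecture Notes in Computer Science 1548, Springer, 1999.
7. M. Otto, *Elementary proof of the van Benthem–Rosen characterisation theorem*, Technical Report 2342, TU Darmstadt, 2004.
8. M. Otto, Modal and guarded characterisation theorems over finite transition systems, *Annals of Pure and Applied Logic* 130 (2004), 173–205.
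9. M. Otto, *Invariance and expressiveness: modal variations*, arXiv:2611.26244, 2026.
10. E. Rosen, Modal logic over finite structures, *Journal of Logic, Language and Information* 6 (1997), 427–439.
11. A. Visser, Uniform interpolation and layered bisimulation, in *Gödel '96*, Lecture Notes in Logic 6, Springer, 1996, 139–164.
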